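# A short proof of Krause's theorem on cohomological quotients and smashing localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause proved that every cohomological quotient of the compact objects in a compactly generated triangulated category extends to a smashing localization. We give an elementary proof. A calculus of fractions, read off directly from the universal property, shows that the annihilator of the quotient functor is idempotent. One countable tower of cones then constructs the localization and also computes its kernel and its maps between compact objects. No enhancement or tensor product is assumed.

## 1. Introduction

Throughout, $\mathcal S$ is a compactly generated triangulated category and $\mathcal C=\mathcal S_c$ is its subcategory of compact objects. The letters $A,B,D,E$ denote objects of $\mathcal C$. For an additive functor $F$, let $\operatorname{Ann}F$ be the ideal of maps that $F$ sends to zero.

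An exact functor $F:\mathcal C\to\mathcal T$ between triangulated categories is a **cohomological quotient functor** if it has the following property. Every cohomological functor $H$ from $\mathcal C$ to an abelian category with $\operatorname{Ann}F\subseteq\operatorname{Ann}H$ extends to a cohomological functor on $\mathcal T$, uniquely up to unique isomorphism.

A **smashing localization** is an exact functor $\mathcal S\to\mathcal S'$ with a fully faithful right adjoint that preserves coproducts. Its kernel is a **smashing subcategory**.

For an ideal $\mathfrak I$ of $\mathcal C$, let $\operatorname{Filt}\mathfrak I$ be the full subcategory of those $X\in\mathcal S$ such that every map $A\to X$ factors through a map in $\mathfrak I$.

**Theorem A** (Krause [K05, Theorem 1]). *Let $F:\mathcal C\to\mathcal T$ be a cohomological quotient functor and let $\mathcal R=\operatorname{Filt}(\operatorname{Ann}F)$.*

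1. *The subcategory $\mathcal R$ is triangulated, and the quotient functor $Q:\mathcal S\to\mathcal S/\mathcal R$ is a smashing localization. There is a fully faithful exact functor $\bar F:\mathcal T\to\mathcal S/\mathcal R$ with $\bar FF\cong Q|_{\mathcal C}$.*
2. *The category $\mathcal S/\mathcal R$ is compactly generated. Its compact objects are the direct summands of objects in the image of $\bar F$.*
3. *There is a fully faithful exact functor $G:\mathcal T\to\mathcal S$ with $\mathcal S(A,Gt)\cong\mathcal T(FA,t)$, naturally in $A\in\mathcal C$ and $t\in\mathcal T$.*

Sections 3–5 prove Theorem A. Section 6, which is not needed for that proof, recovers Krause's converse and his classification of smashing subcategories.

### Previous proofs

Krause works in the abelian category of $\mathcal C$-modules. He relates cohomological quotients to flat epimorphisms and perfect Serre subcategories. He constructs the localization from an injective cogenerator of a Gabriel quotient, using Brown representability for perfect cogenerators. The idempotence of $\operatorname{Ann}F$ is deduced afterwards.

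Later work gives other routes from an ideal *already known to be idempotent* to a localization.

- Nicolás and Saorín [NS] generate the smashing subcategory by homotopy colimits of sequences of maps in the ideal. This gives a short proof of a variant of Krause's classification.
- Balmer, Krause and Stevenson [BKS, Theorem 4.1] use the same generators in the tensor setting. They identify the subcategory through a Gabriel quotient, and use the existence of localizations at arbitrary sets of objects.
- Saorín and Šťovíček [SŠ, Theorem 8.16] extend the classification to t-structures. They use the correspondence between saturated ideals and definable subcategories, together with preenvelopes.

Idempotence is proved by Tor computations in the tensor setting in [BKS, §3]. It also appears in Efimov's description of homological epimorphisms of small stable categories by quasi-ideals [E, Propositions 1.56–1.57].

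### What is new

The theorems are Krause's. The contribution is the proof, which starts from the universal property and uses none of the results just cited.

| Step | In [K05] | Here |
|---|---|---|
| Fractions in $\mathcal T$ | Abelianization and Serre quotients | One natural transformation |
| Idempotence | Consequence of the localization theorem | An explicit factorization |
| The localization | Perfect Serre subcategories and Brown representability | A countable tower of cones |
| Its kernel | An injective cogenerator of a Gabriel quotient | The same tower |
| Full faithfulness of $\bar F$ | The converse theorem and abelianization | The same tower |
| Exactness of $\bar F$ | A criterion involving classes in $\operatorname{Ext}^3$ | Summands of exact triangles are exact |

The main saving over the later treatments is Proposition 4. Locality is tested on compact objects, so the tower converges after countably many steps even though its cells need not be compact. Two elementary lifting properties pass up the tower and give everything else we need about the localization. Gabriel quotients, purity and representability theorems are not used.

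Several ideas are borrowed. The telescopes come from [NS, BKS], and the tower is Bousfield's construction as used in [N92]. The statement of Lemma 1 is part of [K05, Theorem 4.4], and its proof is modelled on the classical theory of flat ring epimorphisms [St, Chapter XI]. Describing triangles as direct summands goes back to [BS] and [K05, §5].

## 2. Conventions and standard facts

In an exact triangle $W\to X\xrightarrow{f}Y\to\Sigma W$, we call $W\to X$ the *fibre* and $Y\to\Sigma W$ the *cofibre* of $f$.

An *extension* of $H$ along $F$ is a functor $H'$ together with an isomorphism $H'F\cong H$. Krause writes $H'F=H$, and the literal reading is also covered. It forces $F$ to be injective on objects, as one sees by testing on a functor whose values are distinct zero groups. For such $F$, any isomorphism $H'F\cong H$ becomes an equality after replacing $H'$ by an isomorphic functor. So the literal hypothesis implies ours, and one can then also arrange $\bar FF=Q|_{\mathcal C}$.

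We use four standard facts.

**(S1)** Direct sums and direct summands of exact triangles are exact. A split epimorphism is the projection from a direct sum. Idempotents split in a triangulated category with countable coproducts. [N01, §1.2 and Proposition 1.6.8]

**(S2)** The homotopy colimit of $X_0\to X_1\to\cdots$ is the cone of $1-\mathrm{shift}$ on $\coprod X_n$. For compact $A$ we have $\mathcal S(A,\operatorname{hocolim}X_n)=\operatorname{colim}\mathcal S(A,X_n)$. [N96, Lemma 2.8]

**(S3)** If the inclusion of a full triangulated subcategory $\mathcal Y\subseteq\mathcal S$ has a left adjoint $L$, then $L$ is exact and induces an equivalence $\mathcal S/\operatorname{Ker}L\simeq\mathcal Y$. [K10, §4.9]

**(S4)** Suppose a set of compact objects and their shifts detect zero objects in a triangulated category with coproducts. Then the localizing subcategory they generate is the whole category, and the thick subcategory they generate consists of all compact objects. [N96, Lemma 3.2; N92, Lemma 2.2]

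## 3. Fractions and idempotence

Let $F:\mathcal C\to\mathcal T$ be a cohomological quotient functor. The uniqueness clause in the definition gives:

**(U)** *For cohomological functors $H_1,H_2$ on $\mathcal T$ with the same target, every natural transformation $\theta:H_1F\to H_2F$ extends uniquely to $H_1\to H_2$.*

Indeed, the automorphism $\left(\begin{smallmatrix}1&0\\ \theta&1\end{smallmatrix}\right)$ of $(H_1\oplus H_2)F$ extends to an automorphism of $H_1\oplus H_2$, whose lower left entry extends $\theta$. If $\tau:H_1\to H_2$ restricts to zero, then $\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$ extends the identity, so $\tau=0$.

**Lemma 1.** *A cohomological quotient functor has the following properties.*

- **(F1)** *Every object of $\mathcal T$ is a direct summand of some $FA$.*
- **(F2)** *For every $u:FA\to FB$ there are $\pi:A'\to A$ and $\beta:A'\to B$ such that $F\pi$ is a split epimorphism and $u\circ F\pi=F\beta$.*

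*Proof.* Fix $t\in\mathcal T$ and consider the pairs $(A,s)$ with $s:t\to FA$. A morphism $(A',s')\to(A,s)$ is a map $a:A'\to A$ with $Fa\circ s'=s$.

This essentially small category is cofiltered. Two pairs receive maps from their direct sum. If $a,b:(A',s')\to(A,s)$ are parallel and $e$ is the fibre of $a-b$, then $s'$ factors through $Fe$, so $e$ gives a morphism equalizing them. Hence
$$K=\operatorname*{colim}_{(A,s)}\mathcal T(FA,-):\mathcal T\longrightarrow\mathrm{Ab}$$
is a filtered colimit of cohomological functors, and so is cohomological. Write $[u,s]$ for the class of $u$ at the index $(A,s)$. Composition defines $\mu:K\to\mathcal T(t,-)$ by $[u,s]\mapsto us$.

The maps $\mathcal T(t,FA)\to K(FA)$, $s\mapsto[1,s]$, are natural in $A$, because $[Fa,s]=[1,Fa\circ s]$. Like any natural maps between additive functors, they are additive. By (U) they extend to $\sigma:\mathcal T(t,-)\to K$, and $\mu\sigma=1$ by uniqueness. Writing $\sigma(1_t)=[r,s]$, we get $rs=1_t$. This proves (F1).

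Now take $t=FA$ and $u:FA\to FB$. Naturality of $\sigma$ gives
$$[u,1_{FA}]=K(u)\,\sigma(1_{FA})=\sigma(u)=[1_{FB},u].$$
Equality in the filtered colimit means that there are morphisms $\pi:(A',s)\to(A,1_{FA})$ and $\beta:(A',s)\to(B,u)$ with $u\circ F\pi=F\beta$. Since $F\pi\circ s=1$, this proves (F2). ∎

The next two lemmas hold for any exact functor $F$ satisfying (F1) and (F2).

**Lemma 2.** *Every map in $\operatorname{Ann}F$ is a composite of two maps in $\operatorname{Ann}F$.*

*Proof.* Let $\varphi:A\to B$ satisfy $F\varphi=0$, and let $\psi:B\to D$ be its cofibre. Then $F\psi$ has a retraction $r$. Choose $\pi:D'\to D$ and $\beta:D'\to B$ for $r$ as in (F2), and put
$$p=(\psi,\pi):B\oplus D'\to D,\qquad q=(1,\beta):B\oplus D'\to B.$$
Then $Fq=r\circ Fp$, and $Fp$ is a split epimorphism. Let $e:E\to B\oplus D'$ be the fibre of $p$. It follows that $F(qe)=0$ and that $Fe$ is a monomorphism.

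Since $p\binom{\varphi}{0}=0$, we can write $\binom{\varphi}{0}=e\varphi'$. Then $F\varphi'=0$ because $Fe$ is a monomorphism, and $\varphi=(qe)\varphi'$. ∎

**Lemma 3.** *Every exact triangle $\Delta$ in $\mathcal T$ is a direct summand of $F\Gamma$ for some exact triangle $\Gamma$ in $\mathcal C$.*

*Proof.* Let $u$ be the first map of $\Delta$. By (F1), adding summands to its source and target gives a map $u\oplus0:FA\to FB$. Write $(u\oplus0)\circ F\pi=F\beta$ as in (F2). Since $F\pi$ is a projection onto a summand, $F\beta$ is isomorphic to the direct sum of $u$ and a zero map.

Let $\Delta_0$ be an exact triangle on this zero map, and let $\Gamma$ be one on $\beta$. The exact triangles $\Delta\oplus\Delta_0$ and $F\Gamma$ have isomorphic first maps, so they are isomorphic. ∎

## 4. The tower

Let $\mathfrak I$ be an ideal of $\mathcal C$. A **cover** is a map $\pi:A'\to A$ whose cofibre lies in $\mathfrak I$. If $\mathfrak I=\operatorname{Ann}F$ with $F$ exact, this means that $F\pi$ is a split epimorphism.

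Call $x:A\to X$ **negligible** if $x=y\varphi$ for some $\varphi:A\to B$ in $\mathfrak I$ and some $y:B\to X$. Equivalently, $x\pi=0$ for some cover $\pi$. A map in $\mathcal C$ is negligible exactly when it lies in $\mathfrak I$. We consider the full subcategories
$$\operatorname{Filt}\mathfrak I=\{X:\text{every map }A\to X\text{ is negligible}\},$$
$$\mathcal Y=\{Y:\text{every negligible map }A\to Y\text{ is zero}\}.$$
Negligible maps are closed under finite sums and under postcomposition. By compactness, both subcategories are therefore closed under coproducts.

Call $\mathfrak I$ **admissible** if:

- $\Sigma\mathfrak I=\mathfrak I$;
- $\mathfrak I$ is *idempotent*: each of its maps is a composite of two of its maps;
- $\mathfrak I$ is *saturated*: if $\pi$ is a cover and $\varphi\pi\in\mathfrak I$, then $\varphi\in\mathfrak I$.

Saturation implies that a composite $\pi\pi'$ of covers is a cover. Indeed, its cofibre $\varphi$ satisfies $\varphi\pi\pi'=0$, so $\varphi\pi\in\mathfrak I$, and so $\varphi\in\mathfrak I$.

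**Proposition 4.** *Let $\mathfrak I$ be admissible. Then $\mathcal Y$ is triangulated and its inclusion has a left adjoint $L:\mathcal S\to\mathcal Y$, which is a smashing localization. Moreover:*

- **(a)** *$\operatorname{Ker}L=\operatorname{Filt}\mathfrak I$.*
- **(b)** *A map $\beta$ in $\mathcal C$ satisfies $L\beta=0$ if and only if $\beta\in\mathfrak I$.*
- **(c)** *For every $v:LA\to LB$ there are a cover $\pi:A'\to A$ and a map $\beta:A'\to B$ with $v\circ L\pi=L\beta$.*

*Proof.* **Step 1: telescopes.** A *telescope* is the homotopy colimit $P$ of a sequence $A_0\to A_1\to\cdots$ of maps in $\mathfrak I$. Up to isomorphism, the telescopes form a set. They have three properties.

*Every telescope lies in $\operatorname{Filt}\mathfrak I$.* By (S2), a map $A\to P$ factors through some $A_n$, hence through $A_n\to A_{n+1}$.

*We have $\mathcal S(P,Y)=0$ for $Y\in\mathcal Y$.* The subcategory $\mathcal Y$ is stable under $\Sigma^{\pm1}$, so $1-\mathrm{shift}$ induces the identity on $\mathcal S(\coprod A_n,\Sigma^iY)$ for every $i$.

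*Every $\varphi_0:A_0\to B$ in $\mathfrak I$ factors through a telescope.* Inductively write $\varphi_n=\varphi_{n+1}a_n$ with $a_n:A_n\to A_{n+1}$ and $\varphi_{n+1}$ in $\mathfrak I$. The $\varphi_n$ induce a map $\operatorname{hocolim}A_n\to B$ extending $\varphi_0$.

By the last two properties, $\mathcal Y$ consists of the objects that receive no nonzero map from a telescope. So it is closed under extensions, and is triangulated.

**Step 2: the adjoint.** Given $X=X_0$, form exact triangles
$$P_n\longrightarrow X_n\longrightarrow X_{n+1}\longrightarrow\Sigma P_n,$$
where $P_n$ is the coproduct of the sources of all maps from telescopes to $X_n$, with one telescope from each isomorphism class. Put $LX=\operatorname{hocolim}X_n$, with canonical map $\eta_X:X\to LX$.

Let $\varphi:A\to B$ lie in $\mathfrak I$ and let $y:B\to LX$. By (S2), $y$ lifts to some $y_n:B\to X_n$. The map $y_n\varphi$ factors through a telescope, so it vanishes in $X_{n+1}$. Thus $y\varphi=0$, and $LX\in\mathcal Y$.

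For $Y\in\mathcal Y$, all the maps $\mathcal S(X_{n+1},\Sigma^iY)\to\mathcal S(X_n,\Sigma^iY)$ are bijective by Step 1. Hence $1-\mathrm{shift}$ is surjective on $\prod_n\mathcal S(X_n,\Sigma^iY)$, with kernel $\mathcal S(X,\Sigma^iY)$. It follows that $\eta_X$ induces a bijection $\mathcal S(LX,Y)\to\mathcal S(X,Y)$. So $L$ is left adjoint to the inclusion. It is a smashing localization by (S3), since $\mathcal Y$ is closed under coproducts.

**Step 3: the unit is invertible up to covers.** Consider the following properties of a map $f:X\to X'$.

- (i) If $x:A\to X$ and $fx=0$, then $x\pi=0$ for some cover $\pi$.
- (ii) If $y:A\to X'$, then $y\pi$ factors through $f$ for some cover $\pi$.

The map $X_n\to X_{n+1}$ satisfies (i), because such an $x$ lifts to $P_n\in\operatorname{Filt}\mathfrak I$. It satisfies (ii), because $A\to X_{n+1}\to\Sigma P_n$ is negligible.

Covers compose, so each property is preserved by composition. Both therefore hold for every $X\to X_n$. Since $\mathcal S(A,LX)=\operatorname{colim}\mathcal S(A,X_n)$, both hold for $\eta_X$.

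**Step 4: the three assertions.**

(a) If $LX=0$, then $X\in\operatorname{Filt}\mathfrak I$ by (i). Conversely, let $X\in\operatorname{Filt}\mathfrak I$ and $y:A\to LX$. By (ii), $y\pi=\eta_Xx$ for some cover $\pi$ and some $x$. Also $x\pi'=0$ for some cover $\pi'$. So $y$ is negligible, hence zero. As $\mathcal S$ is compactly generated, $LX=0$.

(b) For $\beta:A\to B$, the equation $L\beta=0$ is equivalent to $\eta_B\beta=0$. This holds for $\beta\in\mathfrak I$ because $LB\in\mathcal Y$. Conversely, it implies $\beta\in\mathfrak I$ by (i).

(c) By (ii), $v\eta_A\pi=\eta_B\beta$ for some cover $\pi$ and some $\beta$. By adjunction, $v\circ L\pi=L\beta$. ∎

## 5. Proof of Theorem A

**The localization.** The ideal $\mathfrak I=\operatorname{Ann}F$ satisfies $\Sigma\mathfrak I=\mathfrak I$ because $F$ is exact. It is saturated because $F$ sends covers to epimorphisms, and idempotent by Lemma 2. Let $L:\mathcal S\to\mathcal Y$ be given by Proposition 4. Then $\mathcal R=\operatorname{Ker}L$ is triangulated, and (S3) identifies $Q$ with the smashing localization $L$.

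Since $\mathcal Y(LA,Y)=\mathcal S(A,Y)$, the objects $LA$ are compact in $\mathcal Y$ and detect zero objects. By (S4), $\mathcal Y_c$ is the thick subcategory they generate. In particular, $\mathcal Y_c$ is essentially small and $\mathcal Y$ is compactly generated. Idempotents split in $\mathcal Y_c$ by (S1).

**The functor $G$.** Let $h$ be the Yoneda embedding of $\mathcal Y_c$ into the abelian category of additive functors $\mathcal Y_c^{\mathrm{op}}\to\mathrm{Ab}$. The cohomological functor $hL|_{\mathcal C}$ kills $\mathfrak I$ by (b), so it extends to $\mathcal T$. By (F1), the values of the extension are summands of representable functors, hence representable. We obtain an additive functor
$$G:\mathcal T\to\mathcal Y_c$$
such that $hG$ is cohomological and $GF\cong L|_{\mathcal C}$.

**$G$ is exact.** The functors $hG\Sigma$ and $h\Sigma G$ are cohomological. By (U) and Yoneda's lemma, the isomorphism
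$$G\Sigma F\cong GF\Sigma\cong L\Sigma\cong\Sigma L\cong\Sigma GF$$
of functors on $\mathcal C$ extends to an isomorphism $G\Sigma\cong\Sigma G$. With this choice, $GF\Gamma\cong L\Gamma$ as triangles, for every exact triangle $\Gamma$ in $\mathcal C$. By Lemma 3, $G$ sends each exact triangle to a summand of some $L\Gamma$, which is exact by (S1).

**$G$ is fully faithful.** By (F1) and additivity, it suffices to consider maps $FA\to FB$. We identify $GF$ with $L|_{\mathcal C}$.

Suppose $Gu=0$, and write $u\circ F\pi=F\beta$ as in (F2). Then $L\beta=0$, so $F\beta=0$ by (b). Since $F\pi$ is an epimorphism, $u=0$.

Given $v:LA\to LB$, write $v\circ L\pi=L\beta$ as in (c), and let $s$ be a section of $F\pi$. Then
$$v=v\circ L\pi\circ Gs=L\beta\circ Gs=G(F\beta\circ s).$$

**Conclusion.** Taking for $\bar F$ the composite of $G$ with $\mathcal Y\simeq\mathcal S/\mathcal R$ proves (1).

The essential image of $G$ is a triangulated subcategory of $\mathcal Y_c$ containing every $LA$. Its closure under summands is thick, because the cone of a map $w$ is a summand of the cone of $w\oplus0$. That closure is therefore $\mathcal Y_c$, which proves (2).

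Finally, regard $G$ as a functor to $\mathcal S$. Then
$$\mathcal S(A,Gt)\cong\mathcal Y(LA,Gt)\cong\mathcal Y(GFA,Gt)\cong\mathcal T(FA,t),$$
which proves (3). ∎

## 6. The converse and the classification

**Theorem B** (Krause [K05, §§11–12]).

1. *A smashing localization $L:\mathcal S\to\mathcal Y$ restricts to a cohomological quotient functor $F:\mathcal C\to\mathcal Y_c$, and $\operatorname{Ker}L=\operatorname{Filt}(\operatorname{Ann}F)$.*
2. *The annihilators of cohomological quotient functors on $\mathcal C$ are exactly the admissible ideals. The assignment $\mathfrak I\mapsto\operatorname{Filt}\mathfrak I$ is a bijection from these ideals to the smashing subcategories of $\mathcal S$.*

We need two known lemmas (compare [K00, §2] and [K05, Theorem 4.4]), for which we give direct proofs.

**Lemma 5.** *Let $K:\mathcal S\to\mathrm{Ab}$ be cohomological and preserve coproducts. Every element of $K(X)$ comes from $K(A)$ along some map $A\to X$ with $A$ compact.*

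*Proof.* Let $\mathcal P$ be the class of objects $X$ for which this holds for all $K$. It contains $\mathcal C$ and is closed under shifts and coproducts. Call $Z$ *good* if $W\in\mathcal P$ for every exact triangle $W\to A\to Z\to\Sigma W$. Taking $A=0$ shows that good objects lie in $\mathcal P$. Compact objects are good, and so are shifts of good objects. By (S4), it remains to treat extensions and coproducts.

Let $Z'\to Z\to Z''\to\Sigma Z'$ be exact with $Z'$ and $Z''$ good. Given $A\to Z$, let $W\to A$ and $W''\to A$ be the fibres of $A\to Z$ and $A\to Z''$. The octahedral axiom gives an exact triangle $W\to W''\to Z'\to\Sigma W$.

Let $k\in K(W)$. Its image in $K(W'')$ comes from some $k'\in K(A')$ along a map $A'\to W''$. Let $W'\to A'$ be the fibre of $A'\to W''\to Z'$. Choose $W'\to W$ completing a map of triangles that is the identity on $Z'$. The element $k'$ dies in $K(Z')$, so it lifts to $K(W')$. The image of this lift differs from $k$ by an element coming from $K(\Sigma^{-1}Z')$, and $\Sigma^{-1}Z'\to W$ factors through $W'$. Thus $k$ comes from $K(W')$. Since $W'\in\mathcal P$, the object $Z$ is good.

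A map from $A$ to a coproduct of good objects $Z_i$ factors through a finite subsum, which is good by the extension case. The corresponding $W$ is the coproduct of the one for that subsum and the remaining $\Sigma^{-1}Z_i$. So it lies in $\mathcal P$. ∎

**Lemma 6.** *An exact functor $F:\mathcal C\to\mathcal T$ satisfying (F1) and (F2) is a cohomological quotient functor.*

*Proof.* Let $H$ be cohomological and kill $\operatorname{Ann}F$. Given $u:FA\to FB$, choose $\pi,\beta$ as in (F2), and let $e$ be the fibre of $\pi$. Since $H$ kills the cofibre of $\pi$, the map $H\pi$ is a cokernel of $He$. Also $F(\beta e)=0$. So there is a unique $\bar u:HA\to HB$ with $\bar u\circ H\pi=H\beta$.

If $u\circ Fa=Fb$ for any other pair $a,b$, the same construction applies to $(\pi,a)$ and $(\beta,b)$. It gives the same map $\bar u$, because $H\pi$ is an epimorphism. Thus $\bar u\circ Ha=Hb$. In particular, $\bar u$ is independent of the choices, and $\overline{Fb}=Hb$.

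Given a second map $u':FA\to FB$, applying (F2) to $u'\circ F\pi$ gives one cover that serves for both $u$ and $u'$. Hence $\overline{u+u'}=\bar u+\bar u'$. Given $v:FB\to FD$, write $v\circ F\beta\circ F\pi'=F\gamma$ as in (F2). Both $\overline{vu}$ and $\bar v\bar u$ compose with the epimorphism $H(\pi\pi')$ to give $H\gamma$, so they agree.

We have extended $H$ to an additive functor on the full image of $F$. It extends to $\mathcal T$ by (F1), since idempotents split in abelian categories. The extension is cohomological by Lemma 3.

Finally, let $H_1,H_2$ be two extensions. A natural isomorphism $H_1F\cong H_2F$ commutes with each $u:FA\to FB$, as one checks after composing with the epimorphism $H_1F\pi$. It then extends uniquely to direct summands. ∎

*Proof of Theorem B.* (1) Identify $\mathcal Y$ with a triangulated subcategory of $\mathcal S$ closed under coproducts, and let $\eta$ be the unit. As in Section 5, the $LA$ are compact generators of $\mathcal Y$. Put $F=L|_{\mathcal C}$ and $\mathfrak I=\operatorname{Ann}F$. For $t\in\mathcal Y_c$, Lemma 5 applied to $\mathcal Y(t,L-)$ says:

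$(*)$ *Every map $t\to LX$ factors through $Lx$ for some $x:A\to X$.*

Applying $(*)$ to the isomorphism $t\to Lt$ gives (F1).

If $X\in\operatorname{Filt}\mathfrak I$, then every such $Lx$ is zero, so $LX=0$ by $(*)$. Conversely, let $LX=0$ and let $x:A\to X$ have fibre $w:W\to A$. Then $Lw$ is invertible. By $(*)$, its inverse factors through $La$ for some $a:A'\to W$. Thus $wa$ is a cover with $xwa=0$. This proves $\operatorname{Ker}L=\operatorname{Filt}\mathfrak I$.

Now let $u:LA\to LB$, and let $c:LB\to Z$ be the cofibre of $\eta_B$. Since $LZ=0$, we have $cu\eta_A\pi=0$ for some cover $\pi$. Hence $u\eta_A\pi=\eta_B\beta$ for some $\beta$, that is, $u\circ F\pi=F\beta$. So (F2) holds, and Lemma 6 applies.

(2) Annihilators of cohomological quotient functors are admissible by Section 5. Conversely, an admissible ideal is such an annihilator by Proposition 4(b) and part (1).

For admissible $\mathfrak I$, the subcategory $\operatorname{Filt}\mathfrak I$ is smashing by Proposition 4(a). By (b) and (S3), $\mathfrak I$ is recovered as the ideal of maps in $\mathcal C$ that vanish in $\mathcal S/\operatorname{Filt}\mathfrak I$. So the assignment is injective. It is surjective by part (1). ∎
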